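\documentclass[11pt, reqno]{amsart}
\usepackage{amsmath, amssymb}
\usepackage[breaklinks]{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lmm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\ep}{\epsilon}
\newcommand{\ee}{\mathbb{E}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\tr}{\operatorname{Tr}}
\newcommand{\avg}[1]{\langle #1 \rangle}
\newcommand{\ind}[1]{\mathbf{1}\{\text{#1}\}}
\newcommand{\zym}{Z_{\mathrm{YM}}}
\newcommand{\ycut}{Y_{\mathrm{cut}}}
\newcommand{\ymes}{Y_{\mathrm{mes}}}
\numberwithin{equation}{section}

\begin{document}
\title[Nuclear matter in $SU(N)$ lattice gauge theory]{Nuclear matter in strongly coupled $SU(N)$ lattice gauge theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This article determines the zero temperature equation of state of strongly coupled $SU(N)$ lattice gauge theory with one dynamical staggered quark field, for light or massless quarks. The pressure does not depend on the chemical potential below a positive threshold, and at the threshold the baryon density jumps from zero to its maximal value. Moreover, baryons remain massive at zero quark mass, and nuclear matter is bound. The results hold in any dimension $d\ge 2$, for all large $N$ on the isotropic lattice, and for every $N\ge 3$ when the lattice spacing in time is small. The second case includes four-dimensional $SU(3)$ theory.
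\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Wilson \cite{wilson} proposed lattice gauge theory in 1974 as a regularization of the theory of quarks and gluons. One of the things that this theory is expected to explain is the existence of nuclear matter. Suppose that a chemical potential $\mu$ for the quarks is switched on at zero temperature. Nothing should happen until $\mu$ reaches a positive threshold, and at the threshold the baryon density should jump. The threshold should stay positive when the quarks are massless, although the lightest mesons are then expected to be massless too.

There are two obstacles to proving this. When $\mu\neq 0$ the weight of a gauge field is complex, and the absence of any effect below the threshold is the result of cancellations. This is the ``Silver Blaze problem'' of Cohen \cite{cohen}. Secondly, with massless mesons there is no convergent cluster expansion.

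At strong coupling, a first order transition in $\mu$ was predicted by the mean field analysis of Damgaard, Hochberg and Kawamoto \cite{dhk} in 1985. It has been observed in many simulations \cite{km, ff, uf}. To our knowledge it has not been proved for light quarks, even at infinite coupling. The rigorous construction of baryons by Faria da Veiga, O'Carroll and Schor \cite{fos} uses an expansion in the inverse quark mass. Salmhofer and Seiler \cite{ss} treated massless quarks at infinite coupling, but for the group $U(N)$, which has no baryons. Goto and Koma \cite{gk} studied staggered fermions without a gauge field.

The purpose of this paper is to prove the predicted transition, with estimates that are uniform down to zero quark mass. We also show that the mass of a baryon is bounded away from zero, and that it exceeds the energy per baryon in dense matter.

Our starting point is the method of Chatterjee \cite{chatterjee} and Jafarov \cite{jafarov}. They integrate by parts in a single edge matrix to get an exact master loop equation at finite $N$, and then solve the equation using large $N$ factorization. That work and its successors, such as \cite{cns, lemoine}, concern pure gauge fields. Here the $SU(N)$ integration by parts of \cite{jafarov} is applied to the quark propagator. The resulting equation gives the free energy of the vacuum, and it shows that cutting the vacuum along a surface has a positive cost. Reflection positivity at $\mu=0$ turns this cost into a surface tension for nuclear matter. We expand only those baryon lines that run through all times, so no decay of meson correlations is needed.

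Three limitations should be stated. The range of couplings depends on $N$ and on the anisotropy, so it does not reach the 't~Hooft regime of \cite{jafarov}. The group $SU(3)$ is covered only on anisotropic lattices. The jump is proved only at zero temperature.

Sections \ref{currents} and \ref{gauge} contain the definitions, and Section \ref{main} states the results. Section \ref{prelim} collects preliminary lemmas. The master loop equation is derived in Sections \ref{sd} and \ref{mle}, and its consequences in Sections \ref{largen} and \ref{smallk}. The remaining sections complete the proofs.

\section{Currents on the lattice}\label{currents}

Let $d\ge 2$ and $N\ge 3$, and let $L,T\ge 4$ be even. Put
\[
\Lambda=(\zz/L\zz)^{d-1}\times(\zz/T\zz)\,,\qquad \Omega=L^{d-1}\,,\qquad V=\Omega T\,.
\]
The last coordinate of a site is its \emph{level}, and $\hat t$ is the unit vector in that direction. Edges are directed and plaquettes are oriented, and $e^{-1}$ and $p^{-1}$ denote their reversals. An edge is upward, downward or horizontal. Let $\mathcal{P}(e)$ be the set of plaquettes that traverse $e$.

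A \emph{current} is a function $n$ from the edges and plaquettes to $\{0,1,2,\ldots\}$. Define $j(e)=n(e)-n(e^{-1})$, $j(p)=n(p)-n(p^{-1})$, and
\[
k(e)=\frac1N\biggl(j(e)+\sum_{p\in\mathcal{P}(e)}j(p)\biggr)\,,\qquad r(x)=N-\sum_{y}n(x,y)\,.
\]
A current is \emph{admissible} if every $k(e)$ is an integer and
\begin{equation}\label{adm}
\sum_y n(x,y)=\sum_y n(y,x)\le N\quad\text{for all } x\,.
\end{equation}
In that case $j$ and $k$ are divergence free. A plaquette has as many upward as downward edges, so
\[
\sum_{e\text{ upward}}j(e)=N\sum_{e\text{ upward}}k(e)=NTB(n)
\]
for an integer $B(n)\in[-\Omega,\Omega]$. We call $B(n)$ the baryon number. The flux of $j$ from any level to the next is $NB(n)$.

An edge $e$ is \emph{baryonic} if $\{n(e),n(e^{-1})\}=\{0,N\}$. A site $x$ is \emph{saturated} if $n(x-\hat t,x)=n(x,x+\hat t)=N$. By \eqref{adm}, $n$ then vanishes on all other edges at $x$.

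Let $\ell\ge1$ be an integer such that $T/\ell$ is even and at least $4$. Cut every vertical line, at the same levels, into \emph{blocks} of $\ell$ consecutive sites. The blocks form a torus with $V'=V/\ell$ points. A block is
\begin{itemize}
\item \emph{saturated} if all its sites are saturated,
\item \emph{active} if it is saturated or meets an edge with $k(e)\neq0$,
\item \emph{quiet} if $n(p)=0$ for every plaquette that meets it.
\end{itemize}
A set of blocks is \emph{long} if it meets every level.

A \emph{reflection} $\theta$ is a reflection of $\Lambda$ in a pair of opposite hyperplanes that bisect edges. It exchanges two halves $\Lambda_+$ and $\Lambda_-$. An edge or plaquette is \emph{crossing} if it meets both halves. The reflection acts on currents and on functions of currents by
\[
(\theta n)(e)=n((\theta e)^{-1})\,,\quad (\theta n)(p)=n((\theta p)^{-1})\,,\quad (\theta F)(n)=\overline{F(\theta n)}\,.
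\]
Note that $\theta n$ and $n$ agree on crossing edges and plaquettes.

\section{Gauge theory with quarks on a lattice}\label{gauge}

Assign a matrix $Q_e\in SU(N)$ to each edge, with $Q_{e^{-1}}=Q_e^*$. Let $Q_p$ be the product of these matrices around $p$, and let $dQ$ be the product of normalized Haar measures.

Choose signs $\eta_e=-\eta_{e^{-1}}$ whose product is $-1$ around every plaquette and along every straight line that winds once around $\Lambda$. The usual staggered signs with antiperiodic boundary conditions have this property. Two such choices differ by a substitution $\eta_{xy}\mapsto\varepsilon_x\eta_{xy}\varepsilon_y$ with $\varepsilon_x=\pm1$, which changes none of the determinants below.

Let $0<\kappa\le1$. Put $\kappa_e=\kappa$ on horizontal edges and $\kappa_e=1$ on vertical edges. The lattice is isotropic when $\kappa=1$, and small $\kappa$ corresponds to a small lattice spacing in time, as in \cite{uf}. Given complex numbers $\lambda_e$, let $D^\lambda$ be the $NV\times NV$ matrix with blocks
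\[
D^\lambda_{xy}=\lambda_e\kappa_e\eta_eQ_e\quad\text{if } e=(x,y)\text{ is an edge,}
\]
and with all other blocks zero. The Dirac operator $D(\mu)$ is obtained by taking $\lambda_e$ to be $e^{\mu}$, $e^{-\mu}$ and $1$ on upward, downward and horizontal edges. We write $D=D(0)$. For quark mass $m\ge0$ and inverse coupling $\beta\ge0$, the partition function is
\[
Z(\mu)=\int\det(m+D(\mu))\exp\biggl(\frac{N\beta}{2}\sum_{p}\tr Q_p\biggr)dQ\,,
\]
where the sum includes both orientations of each plaquette. The temperature is $1/T$. Let $\zym$ be the same integral without the determinant.

The matrix $D$ is anti-Hermitian and $\Lambda$ is bipartite. Hence $\det(m+D)$ is nonnegative and increasing in $m$. It is positive when all $Q_e=I$, because of the antiperiodic boundary conditions. So $Z(0)>0$, and we may define
\begin{equation}\label{muc}
\mu_\Lambda=\frac1{NV}\log\frac{Z(0)}{\zym}\,.
\end{equation}

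Write $\det(m+D^\lambda)=\sum\Delta_n(Q)\prod_e\lambda_e^{n(e)}$, where the sum is over the edge values of $n$. The weight of a current is
\[
W(n)=\int\Delta_n(Q)\prod_p\frac{(N\beta\tr Q_p/2)^{n(p)}}{n(p)!}\,dQ\,.
\]
If $n$ vanishes on all plaquettes, this does not depend on $\beta$, and we denote it by $W_0(n)$.

The expansion of the determinant over permutations shows that $\Delta_n=0$ unless \eqref{adm} holds, and that each of its terms contains $r(x)$ factors $m$ from the site $x$. Multiplying $Q_e$ by $e^{2\pi i/N}$ multiplies the integrand of $W(n)$ by $e^{2\pi ik(e)}$. So $W(n)=0$ unless $n$ is admissible, and
\begin{equation}\label{canon}
Z(\mu)=\sum_{B=-\Omega}^{\Omega}Z_Be^{\mu NTB}\,,\qquad Z_B=\sum_{n:\,B(n)=B}W(n)\,.
\end{equation}
The number $Z_B$ is the partition function at baryon number $B$.

\section{Results}\label{main}

For $z\ge3$ and $m\ge0$ let $g$ be the positive root of $(z-1)g^2+mg=1$, and put
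\[
f_z(m)=-\log g-\Bigl(\frac z2-1\Bigr)\log(1+g^2)\,.
\]
Fix $d\ge2$ and $M\ge0$. We consider two regimes, each with its own energy scale $\sigma$.
\begin{itemize}
\item[(I)] $\kappa=1$, $N\ge N_0$ and $0\le m\le M$. Here $\sigma=N$.
\item[(II)] $N\ge3$, $0<\kappa\le\kappa_0$ and $0\le m\le M\kappa^2$. Here $\sigma=\kappa^2$.
\end{itemize}
Our main result is the following.

\begin{thm}\label{maintheorem}
There are $N_0=N_0(d,M)$ and $\kappa_0=\kappa_0(d,N,M)>0$ with the following property. In both regimes there exist an integer $\ell\ge1$ and a number $\beta_0>0$, depending only on $d$, $M$, $N$ and $\kappa$, such that the statements below hold for all $0\le\beta\le\beta_0$, all even $L\ge4$, and all multiples $T\ge4\ell$ of $2\ell$.
\begin{itemize}
\item[(i)] $c\sigma\le N\mu_\Lambda\le C\sigma$.
\item[(ii)] For every complex $\mu$ with $0\le\Re\mu\le\mu_\Lambda$,
\[
\bigl|Z(\mu)-Z(0)-\zym(e^{\mu NV}-1)\bigr|\le Z(0)\bigl(\exp(\Omega e^{-c\sigma T})-1\bigr)\,.
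\]
\item[(iii)] In regime \textup{(I)}, $\ell=1$ and $\mu_\Lambda-f_{2d}(m)\to0$ as $N\to\infty$, uniformly in $L$, $T$, $m$ and $\beta$.
\end{itemize}
The positive constants $c$ and $C$ depend only on $d$ and $M$, and in regime \textup{(II)} also on $N$.
\end{thm}

For $d=4$ and $m=0$ the limit in (iii) is $\frac12\log(7^7/8^6)=0.572\ldots$. The function $f_z$ is the logarithmic potential of the Kesten--McKay law \cite{mckay}, and its derivative is the large $N$ condensate predicted in \cite{kmp}.

The proof uses several ideas from earlier work. Reflection positivity for gauge theories with fermions goes back to Osterwalder and Seiler \cite{os}, and the chessboard estimate is from \cite{fils}. Its use for first order transitions follows Koteck\'y and Shlosman \cite{ks}. Salmhofer and Seiler \cite{ss} used Schwinger--Dyson equations and reflection positivity for staggered fermions, and they bounded the condensate above by its mean field value. The lower bound in Proposition \ref{largeprop} is an argument of that kind.

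The next theorem is the master loop equation, written in terms of currents. Its solution is the known monomer--dimer--polymer representation \cite{rw, km}, which we rederive in Corollary \ref{weights}.

\begin{thm}\label{master}
Let $m>0$ and $e=(x,y)$. Let $n$ be an admissible current that vanishes on plaquettes and has $n(e)=n(e^{-1})=a\ge1$. Let $n'$ be obtained by lowering both of these values by one. Then, with $r$ computed from $n'$,
\[
a(N+1-a)\,W_0(n)=\kappa_e^2m^{-2}\,r(x)r(y)\,W_0(n')\,.
\]
\end{thm}

The first corollary gives the equation of state.

\begin{cor}\label{eos}
In the setting of Theorem \ref{maintheorem}, for all real $\mu$,
\[
0\le\frac1V\log\frac{Z(\mu)}{Z(0)}-N\max\{|\mu|-\mu_\Lambda,0\}\le\frac{\log2}{V}+\frac{e^{-c\sigma T}}{T}\,.
\]
Take any sequence of tori with $T\to\infty$ and $L$ arbitrary, and pass to a subsequence along which $\mu_\Lambda\to\mu_c$. Then $\mu_c>0$, and the baryon density $(NV)^{-1}\partial_\mu\log Z(\mu)$ tends to $0$ for $0\le\mu<\mu_c$ and to $1$ for $\mu>\mu_c$.
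\end{cor}

For fixed $L$, define the ground state energy at baryon number $B$ by
\[
E_B=\liminf_{T\to\infty}\Bigl(-\frac1T\log\frac{Z_B}{Z(0)}\Bigr)\,,
\]
where $T$ runs over multiples of $2\ell$. Thus $E_1$ is the mass of a baryon and $E_\Omega/\Omega$ is the energy per baryon in saturated matter.

\begin{cor}\label{mass}
In the setting of Theorem \ref{maintheorem}, $E_\Omega/\Omega\ge c\sigma$, and for $0<|B|<\Omega$,
\[
E_B\ge|B|\,\frac{E_\Omega}{\Omega}+c\sigma\,.
\]
\end{cor}

In particular the baryon mass and the binding energy per baryon are both at least $c\sigma$, uniformly in $L$ and including $m=0$. In regime (I) these lower bounds have the order $N$ predicted by Witten \cite{witten}.

\section{Preliminary lemmas}\label{prelim}

For a function $F$ of currents, let $\avg{F}=Z(0)^{-1}\sum_nW(n)F(n)$. All functions that we use grow at most exponentially in $\sum_pn(p)$, so these sums converge absolutely. Only their values on admissible currents matter.

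We will often use the following observation. If \eqref{adm} holds and $n(e)\in\{0,N\}$ for all edges, then $\Delta_n$ is a product of determinants of blocks. Since $\det Q_e=1$,
\begin{equation}\label{full}
\Delta_n=\pm\prod_xm^{r(x)}\prod_e\kappa_e^{n(e)}\,,
\end{equation}
with a sign that does not depend on $Q$.

\begin{lmm}\label{rp}
Let $\theta$ be a reflection. Let $F$ and $F'$ depend only on edges and plaquettes that meet $\Lambda_+$, and let $H$ depend only on crossing ones. Then $\avg{F\,\theta F}\ge0$. If $|H|\le1$, then
\[
|\avg{FH\,\theta F'}|^2\le\avg{F\,\theta F}\avg{F'\,\theta F'}\,.
\]
If $H\ge0$, then $\avg{H}\ge0$.
\end{lmm}

\begin{proof}
Keep the signs inside $\Lambda_+$. Put $\eta_{\theta x,\theta y}=-\eta_{xy}$ for $x,y\in\Lambda_+$, and put $\eta_{x,\theta x}=1$ on crossing edges with $x\in\Lambda_+$. A crossing plaquette then has product $\eta_{xy}\eta_{yx}=-1$. A straight line through the two hyperplanes also has product $-1$. So these signs are allowed.

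Since $L,T\ge4$, the crossing edges are disjoint. By gauge invariance we may set $Q_e=I$ on them. For $x,y\in\Lambda_+$ put $Q'_{xy}=Q_{\theta x,\theta y}$ and $\lambda'_{xy}=\overline{\lambda_{\theta y,\theta x}}$. Index the sites of $\Lambda_-$ by their mirror images. Then
\[
m+D^\lambda=\begin{pmatrix}P&EA_1E^*\\-EA_2E^*&P'^*\end{pmatrix}.
\]
Here $P$ and $P'$ are the restrictions of $m+D^\lambda$ to $\Lambda_+$, formed from $(Q,\lambda)$ and from $(Q',\lambda')$. The matrix $E$ is the inclusion of the coordinates at sites on crossing edges. The matrices $A_1$ and $A_2$ are diagonal, with entries $\kappa_e\lambda_e$ for crossing $e$. The Schur complement and Cauchy--Binet formulas give
\[
\det(m+D^\lambda)=\sum_{|I|=|J|}\det(A_2)_{II}\det(A_1)_{JJ}\,v_{IJ}(P)\,\overline{v_{IJ}(P')}\,,
\]
where $v_{IJ}(P)=\det P\cdot\det(E^*P^{-1}E)_{IJ}$. Up to sign this is a minor of $P$, so the identity also holds for singular matrices.

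For a plaquette $p$ in $\Lambda_+$ we have $\tr Q_{(\theta p)^{-1}}=\overline{\tr Q'_p}$. For a crossing plaquette, $\tr Q_p$ is $\tr Q_eQ_e'^*$ or its conjugate. Products of such traces have the form $\sum_\alpha g_\alpha(Q)\overline{g_\alpha(Q')}$.

Now fix the values of $n$ on crossing edges and plaquettes, extract the coefficients of the $\lambda_e$, and integrate. Since $\beta\ge0$, the result is a finite sum
\[
W(n)=\sum_\alpha w_\alpha(n)\,\overline{w_\alpha(\theta n)}\,,
\]
where $w_\alpha$ depends only on edges and plaquettes that meet $\Lambda_+$. Therefore $Z(0)\avg{FH\,\theta F'}$ is a sum, over the crossing values and over $\alpha$, of the terms $H\,(\sum Fw_\alpha)\,\overline{(\sum F'w_\alpha)}$. The inner sums run over the values inside $\Lambda_+$. All three claims follow.
\end{proof}

\begin{lmm}\label{zb}
For all $B$, $Z_B=Z_{-B}\ge0$. Moreover $Z_\Omega=\zym$.
\end{lmm}

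\begin{proof}
The baryon number is determined by the edges between two consecutive levels, so $Z_B\ge0$ by Lemma \ref{rp}. For real $\mu$, $D(\mu)^*=-D(-\mu)$, and $-D(-\mu)$ is conjugate to $D(-\mu)$ because $\Lambda$ is bipartite. So $Z(-\mu)=\overline{Z(\mu)}=Z(\mu)$. Finally, $B(n)=\Omega$ if and only if all sites are saturated, and then \eqref{full} gives $Z_\Omega=\pm\zym$.
\end{proof}

The reflections in hyperplanes between blocks generate a group $\mathcal{G}$ that acts simply transitively on the blocks. A \emph{function at $b$} is one that depends only on edges and plaquettes meeting the block $b$. For such a function, put
\[
\|F\|=\Bigl\langle\prod_{g\in\mathcal{G}}gF\Bigr\rangle^{1/V'}.
\]
The average is nonnegative by Lemma \ref{rp}, and $\|1\|=1$.

\begin{lmm}[Chessboard estimate \cite{fils}]\label{chess}
If $F_b$ is a function at $b$ for every block $b$, then $|\avg{\prod_bF_b}|\le\prod_b\|F_b\|$. Moreover $\|\cdot\|$ is a seminorm.
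\end{lmm}

\begin{proof}
Fix $\delta>0$. Consider the finitely many assignments in which each block carries an image under $\mathcal{G}$ of one of the given functions. Maximize $|\avg{\prod F_b}|/\prod(\|F_b\|+\delta)$ over them. By Lemma \ref{rp}, reflecting either half of a maximizer onto the other half gives a maximizer. Such reflections can double the length of a run of layers that are mirror images of each other, until the run fills the torus. Doing this in each direction gives a maximizer of the form $(gF)_{g\in\mathcal{G}}$, for which the ratio is at most $1$. Let $\delta\to0$. The triangle inequality follows by expanding $\|F+F'\|^{V'}$ and bounding each term.
\end{proof}

Fix a horizontal direction. Let $\Lambda_{\mathrm{cut}}$ be obtained from $\Lambda$ by deleting the edges between the layers $2i$ and $2i+1$ in that direction, for all $i$. This graph is a disjoint union of slabs, and it is bipartite, vertex transitive and $(2d-1)$-regular. Define
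\[
Y=\sum_nW_0(n)\,,\qquad\ymes=\sum_{n:\,j\equiv0}W_0(n)\,,
\]
and let $\ycut$ be the part of $\ymes$ in which $n$ vanishes on the deleted edges. Thus $Y$ is the value of $Z(0)$ at $\beta=0$.

\begin{lmm}\label{mes}
$\ymes\le Y$.
\end{lmm}

\begin{proof}
Take $\beta=0$. For a set $A$ of undirected edges let $H_A$ be the indicator that $j=0$ on $A$. Among the sets that maximize $|\avg{H_A}|$, choose one of least size. Suppose that it is not empty. Take a reflection for which some edge of $A$ is crossing, and let $A_\pm$ be the parts of $A$ inside $\Lambda_\pm$. By Lemma \ref{rp}, both $A_+\cup\theta A_+$ and $A_-\cup\theta A_-$ are maximizers. One of them is smaller than $A$, which is a contradiction. So $|\avg{H_A}|\le1$ for every $A$.
\end{proof}

\begin{lmm}\label{km}
Let $z\ge3$ and $p_z=f_z'$. Then $0<p_z\le1/2$, $f_z>0$, and $f_{z+1}>f_z$ on $[0,\infty)$. For $s>0$ we have $0\le f_z(s)-\log s\le z/(2s^2)$. Moreover, if
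\[
h(p)=p^2-a(1-a)\,,\qquad a=\frac{1-sp}{z}\,,
\]
then $h(p_z(s))=0$, and $h(p)-h(p')\ge(p-p')^2$ whenever $0\le p'\le p\le1/s$.
\end{lmm}

\begin{proof}
Differentiation gives $p_z(s)=g/(1+g^2)=1/(s+zg)$. For $p=p_z(s)$ we get $a=g^2/(1+g^2)$, so $h(p)=0$. Also $0\le1/s-p_z(s)\le z/s^3$, and $f_z(s)-\log s\to0$ as $s\to\infty$. This gives the bound on $f_z(s)-\log s$.

The root $g<1$ is strictly decreasing in $z$, and so is $p_z$. Integrating from infinity gives $f_{z+1}>f_z$. Hence $f_z(m)\ge f_3(0)=\frac12\log\frac43$. Finally, $a(1-a)$ is decreasing in $p$ on $[0,1/s]$, which proves the last claim.
\end{proof}

\section{Schwinger--Dyson equations for the quark propagator}\label{sd}

In this section the graph is $\Lambda$ or $\Lambda_{\mathrm{cut}}$, and $\ee$ denotes integration over independent Haar matrices $Q_e$. They lie in $SU(N)$, in which case we put $\iota=1$, or in $U(N)$, in which case we put $\iota=0$. Let $m>0$, and let all $\lambda_e$ be so close to $1$ that $G=(m+D^\lambda)^{-1}$ exists for all $Q$. For an edge $e=(x,y)$ define
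\[
A=D^\lambda_{xy}G_{yx}\,,\quad\tilde A=G_{xy}D^\lambda_{yx}\,,\quad P=G_{xx}\,,\quad\tilde P=-D^\lambda_{xy}G_{yy}D^\lambda_{yx}\,,
\]
and let $t=\tr A$ and $\tilde t=\tr\tilde A$.

\begin{thm}\label{sdthm}
Let $\nu\in\{0,1\}$ and $\Delta=\det(m+D^\lambda)^\nu$. Then
\begin{align*}
\Bigl(N-\frac\iota N\Bigr)\ee[t\Delta]&=\ee\Bigl[\Bigl(t^2+\tr P\tr\tilde P-\frac\iota N(\tr A^2+\tr P\tilde P)\Bigr)\Delta\Bigr]\\
&\quad+\nu\,\ee\Bigl[\Bigl(\tr A\tilde A-\tr A^2-\frac\iota N(t\tilde t-t^2)\Bigr)\Delta\Bigr]\,.
\end{align*}
\end{thm}

\begin{proof}
Let $(X_a)$ be an orthonormal basis of the Lie algebra for the Hilbert--Schmidt inner product. For any matrices $R$ and $R'$,
\begin{align*}
\sum_aX_aRX_a&=-(\tr R)I+\frac\iota NR\,,\\
\sum_a\tr(X_aR)\tr(X_aR')&=-\tr RR'+\frac\iota N\tr R\tr R'\,.
\end{align*}
Let $\partial_a$ be the derivative along $Q_e\mapsto e^{uX_a}Q_e$ at $u=0$. Then $\partial_aD^\lambda_{xy}=X_aD^\lambda_{xy}$ and $\partial_aD^\lambda_{yx}=-D^\lambda_{yx}X_a$. Hence
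\[
\partial_aA=X_aA-AX_aA-\tilde PX_aP\,,\qquad\partial_a\Delta=\nu\Delta\tr X_a(A-\tilde A)\,.
\]
By invariance of Haar measure, $\sum_a\ee[\partial_a(\Delta\tr X_aA)]=0$. Substituting the last two displays gives the claim.
\end{proof}

The terms containing $\iota$ have the same origin as the expansion and inaction terms in \cite{jafarov}.

\section{The master loop equation for finite $N$}\label{mle}

\begin{proof}[Proof of Theorem \ref{master}]
Give each site its own mass, and differentiate the determinant in $\lambda_e$, $\lambda_{e^{-1}}$ and the masses at $x$ and $y$. This shows that multiplying $\det(m+D^\lambda)$ by
\[
t\,,\qquad t^2-\tr A^2\,,\qquad t\tilde t+\tr P\tilde P\,,\qquad\tr P\tr\tilde P+\tr A\tilde A
\]
is the same as multiplying each $\Delta_n$ by
\[
n(e)\,,\qquad n(e)(n(e)-1)\,,\qquad n(e)n(e^{-1})\,,\qquad\lambda_e\lambda_{e^{-1}}\kappa_e^2m^{-2}r(x)r(y)\,,
\]
respectively. Apply Theorem \ref{sdthm} with $\iota=\nu=1$. It states that
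\begin{align*}
&\sum_n\Bigl(n(e)(N+1-n(e))-\frac{n(e)j(e)}{N}\Bigr)W_0(n)\lambda^n\\
&\qquad=\lambda_e\lambda_{e^{-1}}\kappa_e^2m^{-2}\sum_nr(x)r(y)W_0(n)\lambda^n\,,
\end{align*}
where $\lambda^n=\prod\lambda_{e'}^{n(e')}$. Both sides are polynomials in $\lambda$. Comparing coefficients proves the theorem.
\end{proof}

If an admissible current vanishes on plaquettes, then every edge either is baryonic or has $n(e)=n(e^{-1})$. The baryonic edges form disjoint loops, and $n$ vanishes on all other edges that touch these loops. Put $w_e=1/N!$ for a baryonic edge. Put $w_e=w(a):=(N-a)!/(N!\,a!)$ if $n(e)=n(e^{-1})=a$.

\begin{cor}\label{weights}
For an admissible current that vanishes on plaquettes,
\[
W_0(n)=\pm\prod_x\frac{N!\,m^{r(x)}}{r(x)!}\prod_{\{e,e^{-1}\}}w_e\,\kappa_e^{n(e)+n(e^{-1})}\,.
\]
The sign is $+$ if there are no baryonic edges. In particular $Y\ge\ymes\ge\ycut\ge1$.
\end{cor}

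\begin{proof}
If all occupied edges are baryonic, the formula is \eqref{full}. Since $w(a-1)/w(a)=a(N+1-a)$, the general case follows from Theorem \ref{master} by induction. The case $m=0$ follows by continuity. The current with $n(e)=n(e^{-1})=N$ on every second vertical edge has weight $1$. With Lemma \ref{mes}, this gives the last claim.
\end{proof}

\section{Estimates for large $N$}\label{largen}

\begin{prop}\label{largeprop}
Let $\kappa=1$. As $N\to\infty$, uniformly in $\Lambda$ and in $m\in[0,M]$,
\[
\frac{\log Y}{NV}=f_{2d}(m)+o(1)\,,\qquad\frac{\log\ycut}{NV}\le f_{2d-1}(m)+o(1)\,.
\]
\end{prop}

\begin{proof}
On a $z$-regular graph $\|D\|\le z$, so for all $Q$ and all $s>0$,
\begin{equation}\label{heavy}
0\le\frac{\log\det(s+D)}{NV}-\log s\le\frac{z^2}{2s^2}\,.
\end{equation}

\emph{Lower bound.} Take $z=2d$, $\beta=0$ and mass $s>0$. Let $p=(NV)^{-1}\partial_s\log Y$. By translation invariance $\avg{r(x)}=Nsp$ for all $x$, and $0\le p\le1/s$. By Lemma \ref{rp}, the functional $\avg{\cdot}$ restricted to one undirected edge is a probability distribution.

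Let $a=(1-sp)/z$. Since $\sum_yn(x,y)=N-r(x)$, some edge $e=(x,y)$ has $\tau:=\avg{n(e)}\le Na$. Apply Lemma \ref{rp} to the reflection that exchanges $x$ and $y$. Then sum Theorem \ref{master} over all currents, and use Jensen's inequality. This gives
\[
(Nsp)^2\le\avg{r(x)r(y)}\le s^2\avg{n(e)(N+1-n(e))}\le s^2\tau(N+1-\tau)\,.
\]
Since $\tau\le Na\le N/2$, we get $h(p)\le a/N$. By Lemma \ref{km}, $p\le p_z(s)+N^{-1/2}$. Integrate this from $m$ to $N^{1/6}$, and use \eqref{heavy} and Lemma \ref{km} at the upper endpoint. The result is $(NV)^{-1}\log Y\ge f_z(m)-O(N^{-1/3})$.

\emph{Upper bounds.} Work on $\Lambda$ with $z=2d$, or on $\Lambda_{\mathrm{cut}}$ with $z=2d-1$. Let the $Q_e$ be Haar distributed on $U(N)$. The signs can then be absorbed into the $Q_e$, so the law of $D$ is invariant under automorphisms of the graph.

We use the following consequence of the logarithmic Sobolev inequality of Meckes and Meckes \cite{mm}. If $\varphi$ is a real function of independent Haar unitary matrices, with Lipschitz constant $K$ in the Hilbert--Schmidt norm, then
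\begin{equation}\label{conc}
\log\ee\,e^{u(\varphi-\ee\varphi)}\le C_0u^2K^2/N\quad\text{for all real } u\,,
\end{equation}
where $C_0$ is universal. In particular $\varphi$ has variance at most $2C_0K^2/N$.

Fix a small $\delta>0$, and let the mass $s$ lie in $[\delta,1/\delta]$. In this paragraph and the next, implied constants depend only on $\delta$ and $d$. Put $a_e=\ee t/N$ and $p=\ee\tr G_{xx}/N$. The number $a_e$ is real, by the symmetry $Q\mapsto\overline Q$. The number $p$ does not depend on $x$ and lies in $[0,1/s]$. Since $\|G\|\le1/s$, the functions $t/N$ and $\tr G_{xx}/N$ have Lipschitz constants $O(N^{-1/2})$, and hence variances $O(N^{-2})$. So Theorem \ref{sdthm} with $\iota=\nu=0$, and the identity $(s+D)G=I$, give
\[
a_e(1-a_e)=p^2+O(N^{-2})\,,\qquad\sum_ya_{(x,y)}=1-sp\,.
\]

If some $a_e$ were equal to $1/2$, then by the first equation all of them would be $1/2+O(N^{-1})$. For large $N$ this contradicts the second equation, because $z\ge3$. At $s=1/\delta$ we have $|a_e|\le\delta$. By continuity in $s$, all $a_e$ stay below $1/2$. The first equation now shows that they agree up to $O(N^{-1})$. Hence $h(p)=O(N^{-1})$, and $p=p_z(s)+O(N^{-1/2})$. Integrating and using \eqref{heavy},
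\[
\frac{\ee\log\det(s+D)}{NV}\le f_z(s)+\frac{z^2\delta^2}{2}+O(N^{-1/2})\,.
\]

The function $\log\det(s+D)$ has Lipschitz constant at most $\sqrt{2NV}/s$. By \eqref{conc}, the same bound therefore holds for $(NV)^{-1}\log\ee\det(s+D)$.

Averaging over the phases of the $Q_e$ keeps exactly the currents with $j\equiv0$. So on $\Lambda_{\mathrm{cut}}$ we have $\ee\det(m+D)=\ycut$. On $\Lambda$, write a Haar unitary matrix as a Haar element of $SU(N)$ times an independent phase $e^{i\alpha}$ with $|\alpha|\le\pi/N$. These phases change $\log\det(s+D)$ by at most $z\pi V/s$. So the bound also holds for $(NV)^{-1}\log Y$ at mass $s$.

Finally, take $s=m+\delta$ and use the monotonicity of the determinant in the mass. Let $N\to\infty$ and then $\delta\to0$.
\end{proof}

\section{Estimates for small $\kappa$}\label{smallk}

In this section $0\le m\le M\kappa^2$ and $T\ge\kappa^{-2}$, and constants depend only on $d$, $N$ and $M$. All currents vanish on plaquettes. A site $x$ is \emph{disturbed} if $r(x)>0$ or if $n$ is positive on a horizontal edge at $x$. Let $q(n)$ be the number of disturbed sites, and let $q'(n)$ be the number of undirected horizontal baryonic edges.

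\begin{lmm}\label{column}
There is $C_1\ge1$ such that
\[
\sum_n|W_0(n)|\,2^{q(n)}\kappa^{-(N-2)q'(n)}\le e^{C_1\kappa^2V}\,.
\]
\end{lmm}

\begin{proof}
In Corollary \ref{weights}, assign to each site its factor $N!/r(x)!$ and the square roots of the weights $w_e$ of its two vertical edges. The product is at most $N!$. It equals $1$ at an undisturbed site, because $w(a)w(N-a)=1/N!^2$ and baryonic edges have weight $1/N!$. After the factor $\kappa^{-(N-2)q'}$ is included, every occupied horizontal edge contributes at most $\kappa^2$.

By \eqref{adm}, the current is determined by $r$, its values on horizontal edges, and its two values on one undirected vertical edge in each vertical line. So the sum is at most
\[
(N+1)^{2\Omega}\Bigl(1+2N!\sum_{r=1}^Nm^r\Bigr)^V\bigl(1+(N+2)(2N!)^2\kappa^2\bigr)^{(d-1)V}.
\]
Now use $m\le M\kappa^2$ and $\Omega\le\kappa^2V$.
\end{proof}

\begin{prop}\label{smallprop}
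There is $c_1>0$ such that $Y\ge e^{c_1\kappa^2V}\ycut$ for all sufficiently small $\kappa$.
\end{prop}

\begin{proof}
The terms of $\ycut$ are nonnegative, so they define a probability measure. The slabs are independent under this measure. By Lemma \ref{column}, Jensen's inequality and $\ycut\ge1$, the mean of $q$ is at most $2C_1\kappa^2V$. By symmetry, each site is disturbed with probability at most $2C_1\kappa^2$.

For small $\kappa$, choose an even integer $H\ge4$ with $1/32\le C_1\kappa^2H\le1/16$. The deleted edges match the vertical lines in pairs. In each pair choose $\lfloor T/H\rfloor$ disjoint \emph{windows}, each consisting of the $2H$ sites on $H$ consecutive levels. There are at least $V/(4H)$ windows.

Let $a$ and $b$ be the values of $n$ on the lowest vertical edges of the two lines in a window. They are independent and identically distributed, so $\{a,b\}=\{0,N\}$ has probability at most $1/2$. Call the window \emph{good} if $\{a,b\}\ne\{0,N\}$ and none of its sites is disturbed. This has probability at least $1/4$.

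In a good window the vertical values alternate between $a$ and $N-a$ on one line, and between $b$ and $N-b$ on the other. So for all levels $t_1$ of one parity, both edges from $t_1$ to $t_1+1$ are occupied. Choose such a level $t_1$ and a level $t_2>t_1$ in the window, with $t_2-t_1$ odd. There are at least $H^2/16$ choices.

Put $n=1$, in both directions, on the deleted edges at levels $t_1$ and $t_2$. On the vertical edges between these levels, alternately lower and raise $n$ by one in both directions, starting with a lowering. The new current is admissible and has $j\equiv0$. Since $w(i)w(N-i)$ does not depend on $i$, the weight is multiplied by
\[
\kappa^4N^{-2}\,a'(N+1-a')\,b'(N+1-b')\ge\kappa^4\,,
\]
where $a',b'\ge1$ are the old values just above level $t_1$.

These changes can be made independently in different good windows. The original current can be recovered from the changed one. Hence, by Jensen's inequality,
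\[
\frac{\ymes}{\ycut}\ge\exp\Bigl(\frac{V}{16H}\log\Bigl(1+\frac{\kappa^4H^2}{16}\Bigr)\Bigr)\ge e^{c_1\kappa^2V}.
\]
Lemma \ref{mes} completes the proof.
\end{proof}

\section{Weights of defects}\label{defects}

Since $\|D\|\le2d$, we have $\mu_\Lambda\le\mu^*:=\log(M+2d)$. For a block $b$ put
\[
u_b=\frac12\sum_{x\in b}\bigl(j(x-\hat t,x)+j(x,x+\hat t)\bigr)\,,\qquad\nu_b=\sum_{p\text{ meets }b}n(p)\,.
\]
Then $|u_b|\le N\ell$, and $u_b=N\ell$ when $b$ is saturated. By Lemma \ref{km},
\[
\gamma:=\min_{0\le m\le M}\min\bigl\{f_{2d}(m)-f_{2d-1}(m),\ f_{2d}(m)/2\bigr\}>0\,.
\]

\begin{prop}\label{defprop}
In regime \textup{(I)} let $\ep=e^{-\gamma N/2}$, and in regime \textup{(II)} let $\ep\in(0,1)$ be any given number. Then $N_0$, $\kappa_0$, $\ell$ and $\beta_0$ can be chosen so that parts \textup{(i)} and \textup{(iii)} of Theorem \ref{maintheorem} hold, and so that the following estimates hold for $0\le\Re\mu\le\mu_\Lambda$.
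\begin{itemize}
\item[(a)] $\|\ind{$b$ is saturated}\,e^{\mu u_b}\|\le1$.
\item[(b)] $\|\ind{$b$ is quiet, active and not saturated}\,e^{\mu u_b}\|\le\ep/2$.
\item[(c)] Let $b'$ be a horizontal neighbor of $b$. Let $F$ be the indicator that $b$ is quiet and inactive and that $n=0$ on all edges between $b$ and $b'$. Then $\|F\|\le\ep/2$.
\item[(d)] If a function $F$ at $b$ vanishes whenever $b$ is quiet, and $|F|\le2e^{\mu^*(N\ell+\nu_b)}$, then $\|F\|\le\ep/2$.
\end{itemize}
In regime \textup{(II)}, $\ell=\lceil K/\kappa^2\rceil$, where $K\ge1$ depends only on $d$, $N$, $M$ and $\ep$.
\end{prop}

\begin{proof}
Take $\ell=1$ in regime (I) and $\ell=\lceil K/\kappa^2\rceil$ in regime (II). Require that $d^2N^2\ell\beta_0\le1$. The exponential factor in $Z(0)$ then lies between $e^{-V'}$ and $e^{V'}$. Since the determinant is nonnegative,
\begin{equation}\label{compare}
|\log Z(0)-\log Y|\le V'\,,\qquad|\log\zym|\le V'\,.
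\end{equation}
In regime (I), parts (i) and (iii) now follow from Proposition \ref{largeprop}. In regime (II) we have $c_1\kappa^2V\le\log Y\le C_1\kappa^2V$, which gives part (i) once $K\ge4/c_1$.

(a) The reflected copies of the indicator force every vertical line to carry $N$ units of current, upward or downward in a checkerboard pattern. They impose no condition on the plaquettes. By \eqref{full}, the norm of the indicator is exactly $(\zym/Z(0))^{1/V'}=e^{-N\ell\mu_\Lambda}$. This proves (a).

(b) If $b$ is quiet, active and not saturated, then a baryonic edge meets it. Every site of $b$ on a baryonic edge has one such edge entering and one leaving.

In regime (I) the block is a single site. There are at most $(2d)^2$ choices for the two edges, and $u_b\le N/2$ for each of them. The reflected copies of one choice determine the whole current, and its weight has modulus at most $1$ by \eqref{full}. So the norm is at most
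\[
(2d)^2e^{N\mu_\Lambda/2}Z(0)^{-1/V}\le e^{-N(\gamma-o(1))}\,.
\]

In regime (II), either a downward baryon line runs through all of $b$, or $b$ meets a horizontal baryonic edge. In the first case $|e^{\mu u_b}|\le1$, and the reflected copies determine a current of weight $\pm1$. This part has norm at most $Z(0)^{-1/V'}\le e^{1-c_1K}$.

In the second case the reflected copies force $q'(n)\ge V'/2$. By Lemma \ref{column}, \eqref{muc} and \eqref{compare}, this part has norm at most
\[
e^{N\ell\mu_\Lambda}Z(0)^{-1/V'}\kappa^{(N-2)/2}e^{C_1\kappa^2\ell}\le e^{1+C_1(K+1)}\kappa^{1/2}\,.
\]
This is where $N\ge3$ is used. Choose first $K$ large and then $\kappa_0$ small.

(c) A quiet block is inactive exactly when $j=0$ on all edges that meet it. The reflected copies of $F$ therefore select the currents that contribute to $\ycut$, up to a symmetry of the lattice. So
\[
\|F\|=(\ycut/Z(0))^{1/V'}\le e\,(\ycut/Y)^{1/V'}.
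\]
This is at most $e^{-N(\gamma-o(1))}$ in regime (I), by Proposition \ref{largeprop}. It is at most $e^{1-c_1K}$ in regime (II), by Proposition \ref{smallprop}.

(d) A plaquette meets at most four blocks. So the reflected copies of $F$ force $\sum_pn(p)\ge V'/4$, and their product is at most $2^{V'}e^{\mu^*NV}\prod_pe^{4\mu^*n(p)}$ in modulus. The sum of $|\Delta_n|$ over the edge values of $n$ is at most the product of the absolute row sums of $m+D$, which is at most $(M+2d\sqrt N)^{NV}$. Also $|\tr Q_p|\le N$ and $Z(0)\ge e^{-V'}$. Summing over the plaquette values gives $\|F\|\le C'\beta^{1/4}$ for $\beta\le1$, where $C'$ depends only on $d$, $N$, $M$ and $\ell$. Choose $\beta_0$ last.
\end{proof}

\section{Expansion in contours}\label{contours}

In this section we work on the torus of blocks. Components are taken with respect to nearest neighbors. Two blocks are \emph{$*$-adjacent} if they lie in a common unit cube of this torus, and $*$-components are defined accordingly. For a set $S$ of blocks, $\partial S$ is the set of blocks outside $S$ that have a neighbor in $S$.

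\begin{lmm}\label{geom}
Let $R\subseteq S$, and put $\Gamma=(S\setminus R)\cup\partial S$. Suppose that every component of $S$ is long. Suppose also that, for some admissible current, all blocks of $R$ are saturated and no block of $\Gamma$ is saturated. Then every $*$-component of $\Gamma$ is long.
\end{lmm}

\begin{proof}
Suppose that a $*$-component $\Gamma_0$ misses some level of blocks. Cut the torus open there. This gives a cylinder whose bottom and top are two copies of that level.

Let $\alpha$ be the gradient of $\mathbf{1}_S$ on bonds that touch $\Gamma_0$, and zero on other bonds. Define $\alpha'$ from $\mathbf{1}_R$ in the same way. Any bond on which $\mathbf{1}_S$ or $\mathbf{1}_R$ changes has an end in $\Gamma$. So on a unit cube that meets $\Gamma_0$, $\alpha$ and $\alpha'$ are the full gradients, and on any other unit cube they vanish. They also vanish within the bottom and top levels. Hence they are the gradients of two functions $\phi$ and $\psi$ on the cylinder, each constant on the bottom and constant on the top.

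Since $\Gamma_0$ is $*$-connected, we can normalize so that $\phi=\mathbf{1}_S$ and $\psi=\mathbf{1}_R$ on $\Gamma_0$ and its neighbors. Both functions are constant on each component of the complement of $\Gamma_0$. Each such component contains a neighbor of $\Gamma_0$, which is not in $\Gamma$. Therefore $\phi=\psi\in\{0,1\}$ outside $\Gamma_0$, while $\psi=0$ on $\Gamma_0$.

Suppose that $\psi=1$ on the bottom. Let $\Xi$ be the set of blocks with $\psi=0$ on the lowest level where there are any. Consider a bond that leaves $\Xi$ downward or horizontally. The function $\psi$ changes on it, so its outer end is in $R$ and its inner end is in $\Gamma_0$. In particular $\Xi\subseteq\Gamma_0$. Moreover, a flux $N|\Xi|$ of $j$ enters $\Xi$ from below, and none leaves horizontally. An upward edge carries at most $N$, so all blocks of $\Xi$ are saturated. This is a contradiction. The same argument excludes $\psi=1$ on the top.

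So $\phi=0$ on both the bottom and the top. Some block of $S$ lies in $\Gamma_0$ or next to it, and $\phi=1$ at that block. Since $\phi$ is constant along paths in $S$, the component of $S$ containing this block is not long. This is again a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{maintheorem}]
By Proposition \ref{defprop}, only part (ii) remains.

\emph{The expansion.} For a set $S$ of blocks, let $\Phi(S)$ be the sum of $Nk(e)$ over the upward edges with both ends in $S$. An edge with $k(e)\neq0$ has both ends in one component of the set of active blocks. So $k$ restricted to such a component $\mathcal{C}$ is divergence free, and $\Phi(\mathcal{C})=0$ unless $\mathcal{C}$ is long. Thus
\[
e^{\mu NTB(n)}=\prod_{\mathcal{C}\text{ long}}\bigl(1+(e^{\mu\Phi(\mathcal{C})}-1)\bigr)\,.
\]
Expand this product completely, and record which of the selected blocks are saturated. This gives
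\begin{equation}\label{expansion}
\frac{Z(\mu)}{Z(0)}=\sum_{(S,R,S')}\pm\avg{\chi_{S,R}\,e^{\mu\Phi(S')}}\,.
\end{equation}
Here $S$ is a set of blocks all of whose components are long, $R\subseteq S$, and $S'$ is a union of components of $S$. The sign is the parity of the number of components of $S\setminus S'$. The function $\chi_{S,R}$ is the indicator of three conditions: the blocks of $R$ are saturated, those of $S\setminus R$ are active and not saturated, and those of $\partial S$ are inactive.

Let $\Gamma=(S\setminus R)\cup\partial S$. If $\Gamma$ is empty, then either $S$ is empty or $S=R$ is the whole torus. By Lemma \ref{zb}, these terms contribute
\[
1+\frac{\zym}{Z(0)}(e^{\mu NV}-1)\,.
\]

\emph{The size of a term.} Let $\Gamma$ be nonempty. We first write
\[
\Phi(S')=\sum_{b\in S'}u_b+\sum_{b\in\partial S}v_b\,,
\]
where $v_b$ is a function at $b$. By the definition of $k$, the difference $\Phi(S')-\sum_{b\in S'}u_b$ consists of two kinds of terms. There is a term $-j(e)/2$ for each upward edge with exactly one end in $S'$. There is also a term $\pm j(p)$ for each unoriented plaquette with exactly one of its two vertical sides inside $S'$. Each of these edges and plaquettes meets a block of $\partial S$, and we assign the term to such a block. Then $|v_b|\le N+\nu_b$, and $v_b=0$ whenever $b$ is quiet and inactive.

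The function averaged in \eqref{expansion} is now a product of functions $F_b$, with $F_b=1$ outside $S\cup\partial S$. We bound their norms by Proposition \ref{defprop}, used with $\mu$ on $S'$ and with $0$ on $S\setminus S'$.

If $b\in R$, then $\|F_b\|\le1$ by (a). If $b\in S\setminus R$, then $\|F_b\|\le\ep$ by (b) and (d).

Suppose that $b\in\partial S$ has a neighbor $b'\in R$. We may multiply $F_b$ by the indicator of the values that the saturation of $b'$ imposes on the common edges. If $b'$ is a horizontal neighbor, these edges are empty, and $\|F_b\|\le\ep$ by (c) and (d). If $b'$ is a vertical neighbor, the common edge has $j\ne0$ and $k=0$. Then $b$ is not quiet, and $\|F_b\|\le\ep$ by (d).

For any other $b\in\partial S$, write
\[
F_b=1-\ind{$b$ is active}+\ind{$b$ is inactive}(e^{\mu v_b}-1)\,.
\]
By (a), (b) and (d), $\|F_b\|\le4$. Each such block has a neighbor in $S\setminus R$.

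It follows that at least $|\Gamma|/(2d+1)$ blocks have $\|F_b\|\le\ep$. By Lemma \ref{chess}, the term has modulus at most $4^{|\Gamma|}\ep^{|\Gamma|/(2d+1)}$.

\emph{The sum of the terms.} Fix a nonempty $\Gamma$. There are at most $2^{|\Gamma|}$ choices for $\Gamma\cap S$. The complement of $\Gamma$ has at most $2d|\Gamma|$ components, and each lies inside $R$ or outside $S$. The set $S$ also has at most $2d|\Gamma|$ components. So at most $2^{(4d+1)|\Gamma|}$ triples correspond to $\Gamma$. Their total contribution has modulus at most $\delta^{|\Gamma|}$, where
\[
\delta=2^{4d+3}\ep^{1/(2d+1)}\,.
\]

By Lemma \ref{geom}, the contribution is zero unless every $*$-component of $\Gamma$ is long. A long $*$-component contains one of the $\Omega$ blocks on a fixed level, and it has at least $T/\ell$ blocks. The number of $*$-connected sets of size $i$ through a given block is at most $(3^de)^i$. So the terms with $\Gamma\neq\emptyset$ have total modulus at most
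\[
\exp\Bigl(\Omega\sum_{i\ge T/\ell}(3^de\delta)^i\Bigr)-1\le\exp\bigl(\Omega\,\ep^{T/((4d+2)\ell)}\bigr)-1\,,
\]
provided that $2\cdot3^de\delta\le\ep^{1/(4d+2)}$. This holds once $\ep$ is below a constant depending only on $d$. We ensure it by enlarging $N_0$ in regime (I), and by the choice of $\ep$ in regime (II). In both regimes $\log(1/\ep)/((4d+2)\ell)\ge c\sigma$ for a suitable $c>0$. This proves (ii).
\end{proof}

\section{Proof of Corollary \ref{eos}}

By \eqref{canon} and Lemma \ref{zb}, $\log Z(\mu)$ is even and convex for real $\mu$. So we may take $\mu\ge0$, and $Z(\mu)\ge Z(0)$. Keeping only the term $B=\Omega$ gives
\[
Z(\mu)\ge\zym e^{\mu NV}=Z(0)e^{NV(\mu-\mu_\Lambda)}\,.
\]
This proves the lower bound.

Since $Z_B\ge0$ and $B\le\Omega$, we also have
\[
Z(\mu)\le Z(\mu_\Lambda)\,e^{NV\max\{\mu-\mu_\Lambda,0\}}\,.
\]
Theorem \ref{maintheorem}(ii) at $\mu=\mu_\Lambda$ gives $Z(\mu_\Lambda)\le2Z(0)\exp(\Omega e^{-c\sigma T})$. This proves the upper bound.

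Along the chosen sequence, the convex functions $(NV)^{-1}\log(Z(\mu)/Z(0))$ converge to $\max\{|\mu|-\mu_c,0\}$. Their derivatives therefore converge at every $\mu\neq\pm\mu_c$. Finally, $\mu_c>0$ by Theorem \ref{maintheorem}(i). \qed

\section{Proof of Corollary \ref{mass}}

By Lemma \ref{zb} and \eqref{muc}, $Z_\Omega/Z(0)=e^{-N\mu_\Lambda\Omega T}$. Hence
\[
\frac{E_\Omega}{\Omega}=\liminf_{T\to\infty}N\mu_\Lambda\ge c\sigma\,.
\]
Now let $0<B<\Omega$. By \eqref{canon}, $Z_Be^{\mu_\Lambda NTB}$ is a Fourier coefficient of the periodic function $\alpha\mapsto Z(\mu_\Lambda+i\alpha)$. The explicit terms in Theorem \ref{maintheorem}(ii) contribute only to the coefficients with $B=0$ and $B=\Omega$. Therefore
\[
\frac{Z_B}{Z(0)}\le e^{-N\mu_\Lambda BT}\bigl(\exp(\Omega e^{-c\sigma T})-1\bigr)\,.
\]
Take logarithms and let $T\to\infty$. The case $B<0$ follows from $Z_B=Z_{-B}$. \qed

\end{document}
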